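\documentclass[aps,prl,reprint,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Optimal Monte Carlo sampling of the unconstrained ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Systems at prescribed chemical potential, pressure, and temperature are presently simulated by alternating particle exchanges with rescalings of the box. Here we introduce a Monte Carlo algorithm that instead grows and shrinks the system at a moving wall, and we prove how fast it is. For hard spheres of diameter $\sigma$ with mean number $\bar N$, a relaxation time costs $O(\bar N^{4/3})$ operations in a cubic box at activities $z\sigma^3<2.77$, and $O(\bar N^2)$ operations in a slit pore of fixed area at every activity. The rescaling algorithm requires at least of order $\bar N^{7/3}$ and $\bar N^3$ operations, respectively, however it is tuned. The new exponents are optimal in the worst case over pair potentials: no method that learns the potential by evaluating it, reversible or not, can improve them.
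\end{abstract}

\maketitle

Monte Carlo (MC) algorithms are available for nearly every statistical ensemble~\cite{Metropolis,Frenkel}. A late addition is the unconstrained ensemble, where the chemical potential $\mu$, pressure $P$, and temperature $T$ are given and no extensive quantity is fixed. It describes small, confined, and long-range interacting systems~\cite{Hill,Latella17}. Latella \textit{et al.}~\cite{Latella21} showed that it can be sampled by joining grand canonical exchanges to isobaric rescalings of the box; a related scheme for slit pores appears in Ref.~\cite{Schoen}. Recent work has refined the insertion moves and applied the ensemble to defects in solids, still changing the volume by rescaling~\cite{Walsh}.

To our knowledge, the cost of sampling this ensemble has not been determined. The question matters because the system has to find its own size, and size fluctuations become anomalously large near the macroscopic limit. Rescaling is known to be slow at fixed particle number~\cite{Krauth,Hollmer}, which has motivated deformations of part of the box~\cite{Escobedo,Pronk}. In this Letter we construct an algorithm without rescaling and bound its relaxation time. For hard spheres it is faster than that of Ref.~\cite{Latella21} by a factor at least proportional to the number of particles. We then show that no general-purpose method can gain a further power. All results are analytical and are proved in the Supplemental Material.

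We begin by writing the ensemble in unscaled coordinates. The particle centers lie in a container $\Omega_V$ of volume $V$, which is either the cube $[0,V^{1/3}]^3$ or a slit of thickness $V/A$ with a periodic square cross section of area $A$. For spheres of diameter $\sigma$, the latter corresponds to plates at distance $\sigma+V/A$. Let $\beta=1/k_BT$, $\lambda=\beta P$, and $z=e^{\beta\mu}/\Lambda^3$, with $\Lambda$ the thermal wavelength. A configuration $\omega$ of $N$ particles in $\Omega_V$ has probability density
\begin{equation}
\mathcal P(V,\omega)=\Upsilon^{-1}\lambda e^{-\lambda V}z^Ne^{-\beta\mathcal U(\omega)}
\label{P}
\end{equation}
with respect to $dV\,d\mathbf r^N/N!$, where $\mathcal U$ is a sum of pair potentials $\phi$ and $\mathscr E=-k_BT\ln\Upsilon$ is the replica energy. The volume has density $m(V)=\lambda e^{-\lambda V}\Xi(V)/\Upsilon$, where $\Xi$ is the grand partition function. We write $\langle\cdot\rangle_V$ for grand canonical averages, and $\langle\cdot\rangle$ or a bar for averages under Eq.~(\ref{P}).

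Let $b_x(\omega)=e^{-\beta[\mathcal U(\omega+x)-\mathcal U(\omega)]}$ be the Boltzmann factor for adding a particle at $x$. We assume $b_x\le B$. This holds with $B=1$ if $\phi\ge0$. It also holds for every \textit{hard-core fluid}, by which we mean that $\phi$ is infinite for $r<\sigma$, bounded below, and zero for $r\ge R$. The slit is taken to have lateral period at least $6\sigma+2R$.

To set up the algorithm, let $v(x)$ be the smallest $V$ such that $x\in\Omega_V$, and let $v_\omega$ be its maximum over the particles, with $v_\emptyset=0$. Let $\nu_V$ be the uniform probability on the moving wall, which consists of three faces of the cube or one face of the slit. Below, $t$ is a fresh random number with density $\lambda e^{-\lambda t}$. The algorithm runs in continuous time with four moves.

(i) At unit rate, reset the volume to $v_\omega+t$.

(ii) At unit rate, attempt to grow the system: draw $x$ from $\nu_V$ and propose $(V+t,\omega+x)$. Also at unit rate, attempt to shrink it: take the outermost particle $x$, if there is one, and propose $(v(x),\omega-x)$. The acceptance probabilities are
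\begin{align}
P_{\rm acc}({\rm grow})&=\min[1,\,zb_x(\omega)/\lambda],\label{grow}\\
P_{\rm acc}({\rm shrink})&=\min[1,\,\lambda/(zb_x(\omega-x))].\label{shrink}
\end{align}

(iii) At unit rate, draw $x$ from $\nu_V$ and an integer $j\ge1$ with probability proportional to $j^{-5}$. Attempt one ordinary grand canonical insertion or removal in the box $\mathcal B_j(x)$ of half side $jR$ centered at $x$, using the volume and population of this box in the Metropolis rule. Insertions outside $\Omega_V$ are rejected.

(iv) Remove each particle at rate $\kappa$. At rate $\kappa zBV$, choose $x$ uniformly in $\Omega_V$ and insert a particle there with probability $b_x/B$.

Each move satisfies detailed balance and takes $O(1)$ operations on average, and none uses the equation of state. Move (i) is the classical piston move~\cite{Krauth}. Move (ii) lets the outermost particle mark the volume, as the shell molecule does in Ref.~\cite{Corti}, and treats it as the Berretti--Sokal algorithm treats the end of a polymer~\cite{Berretti}. The efficiency comes from combining these with (iii) and (iv). The wall responds only to the fluid next to it, so only that layer has to be renewed as often as the wall moves. The bulk can be renewed $\bar N$ times more slowly.

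We measure efficiency by the relaxation time $\tau=\sup_f\Var f/D(f)$, where the Dirichlet form $D(f)$ is half the mean sum of the squared jumps of $f$ per unit time. An equilibrium run of duration $t_0$ estimates any $\langle f\rangle$ with variance at most $2\tau\Var f/t_0$. A run started from the empty container is within total variation distance $\Upsilon^{1/2}e^{-t_0/\tau}$ of equilibrium. The cost $W$ is the mean number of operations performed in a time $\tau$.

Our general bound involves two quantities. The first is the spectral gap $\gamma$ of grand canonical dynamics at fixed volume. With $\nabla_yf=f(\omega+y)-f(\omega)$, we ask that for all $V$ and $f$
\begin{equation}
\gamma\Var_Vf\le\mathcal D_V(f)\equiv z\int_{\Omega_V}\langle b_y(\nabla_yf)^2\rangle_V\,dy.
\label{gap}
\end{equation}
For $\phi\ge0$ this is known to hold in every bounded region with $\gamma=1-z/z_s$, where $1/z_s$ is the supremum of the Fourier transform of $e^{-\beta\phi}-1$~\cite{Kondratiev,Goebel}. For hard spheres $z_s\sigma^3\simeq2.77$~\cite{Goebel}, well above the largest reservoir activity, $z\sigma^3\simeq0.78$, in Ref.~\cite{Latella21}. The second quantity is static. It is the Poincar\'e constant of the volume distribution, the least $K$ such that $\Var G\le K\langle G'(V)^2\rangle$ for all functions $G(V)$. For every hard-core fluid satisfying Eq.~(\ref{gap}) with $\gamma>0$, and whenever $\Upsilon<\infty$, we prove that
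\begin{equation}
\tau\le\frac1{\gamma\kappa}+C(1+K),\qquad W\le C(1+\bar N+K),
\label{main}
\end{equation}
where the second bound is for $\kappa\asymp1/\bar N$. Here $c$ and $C$ denote positive constants, and $\asymp$ means equality up to such factors. In Eq.~(\ref{main}), $C$ depends on $z$, $\phi$, $\gamma$, and a compact range of $\lambda>0$, but not on the size or shape of the container. We now apply the algorithm to three systems.

The first is the long-range model of Ref.~\cite{Latella21}, with constant repulsion $\phi=\varepsilon$. Let $\beta\varepsilon\to0$ at fixed $z>\lambda$, so that $\bar N\asymp\Var N\asymp1/\beta\varepsilon$. The same proof, without move (iii), gives $W=O(\bar N)$, the cost of writing down one configuration. The schedule of Ref.~\cite{Latella21} attempts one exchange per cycle of about $\bar N$ moves. Taking $f=N$ shows that it needs at least of order $\bar N^2$ moves, although in this solvable model retuning may remove the difference.

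The second is a repulsive hard-core fluid in the cube, at $z<z_s$. Let $p$ be the grand canonical pressure and $\delta=\beta(P-p)$. The ensemble exists exactly when $\delta>0$, and a surface term $\frac32aV^{2/3}$ in $\ln\Xi$, with $a>0$, sets the size. As $\delta\to0$ the volume becomes Gaussian, with $\bar V\simeq(a/\delta)^3$ and $\Var V\simeq3\bar V^{4/3}/a$. Moreover $K\le C\Var V$ and $\bar N\asymp\bar V$, so Eq.~(\ref{main}) gives
\begin{equation}
W\le C\Var V\asymp\bar N^{4/3}.
\label{cube}
\end{equation}

The third is a slit of fixed area, where Eq.~(\ref{gap}) is not needed. Take any hard-core fluid, attractive or not, at any activity, and let $p$ now be the pressure of the infinitely long pore. Again the ensemble exists exactly when $\delta>0$. As $\delta\to0$ we have $\bar N\asymp\bar V\asymp1/\delta$, and moves (i) and (ii) alone give
\begin{equation}
W\le C\Var V\asymp\bar N^2,
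\label{slit}
\end{equation}
with constants that depend on $A$.

We next compare with rescaling, for hard spheres in the last two settings. Consider any mixture of the moves of Ref.~\cite{Latella21}: volume changes at fixed scaled coordinates, insertions, and displacements or removals of a uniformly chosen particle. For all choices of their frequencies and step sizes, and even if volume moves are counted as free,
\begin{equation}
W_{\rm resc}\ge c\,\bar N\Var V .
\label{resc}
\end{equation}
This is of order $\bar N^{7/3}$ in the cube and $\bar N^3$ in the slit. The mechanism is the one noted in Ref.~\cite{Hollmer} for the isobaric ensemble. Compression is blocked by the closest pair in the whole system, and that pair is selected only once in about $N$ attempts.

Finally, one may ask whether nonreversible dynamics or collective moves could improve on Eqs.~(\ref{cube}) and (\ref{slit}). Let $\mathcal C$ be the class of repulsive hard-core potentials with given $\sigma<R\le2\sigma$. In the slit, $z$ is arbitrary. In the cube, take $z$ below the hard-sphere value of $z_s$ and $R-\sigma$ small enough that $\gamma$ is uniformly positive on $\mathcal C$. Consider any algorithm that evaluates $\phi$ at no more than $n$ adaptively chosen distances, does any amount of other computation, and returns an estimate $\hat V$ of $\bar V$. For every large $N_0$ there is a pressure with the following property. For all large $n$ and every such algorithm, some $\phi\in\mathcal C$ with $\bar N\asymp N_0$ has
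\begin{equation}
\mathbb E(\hat V-\bar V)^2\ge c\,(\Var V)^2/n .
\label{lower}
\end{equation}
Thus $n$ evaluations are worth at most of order $n/\Var V$ independent samples. An equilibrium run of our algorithm attains Eq.~(\ref{lower}), up to a constant, uniformly on $\mathcal C$.

In conclusion, the optimal cost of an independent sample of a large, completely open hard-core fluid is of order $\Var V$ in both geometries, and moves localized at a wall achieve it. These are scaling results. We have performed no simulations, and our constant in Eq.~(\ref{slit}) grows exponentially with $A$. The gain over every retuning of the earlier scheme is proved for hard spheres; for smooth potentials rescaling may do better. The optimality statement does not exclude methods that exploit the form of one particular potential. Combining a hard core with a long-range tail is the natural next step.

\vspace{6mm}
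\hrule
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
\textbf{\large Supplemental Material}
\end{center}

\section{Detailed balance and cost of the moves}

Given $\omega$, Eq.~(\ref{P}) makes $V-v_\omega$ exponential with rate $\lambda$, so (i) is a heat-bath move. Since $dx=dV\,\nu_V(dx)$ for $V=v(x)$, we have
\begin{multline}
\mathcal P(V+t,\omega+x)\,dx\,dt\\
=\mathcal P(V,\omega)\,zb_xe^{-\lambda t}\,dV\,\nu_V(dx)\,dt .
\label{shell}
\end{multline}
The growth and shrink fluxes therefore both equal $\mathcal P(V,\omega)e^{-\lambda t}\min(\lambda,zb_x)$. Moves (iii) and (iv) are reversible at each fixed $V$.

Let $f(V,\omega)$ be bounded; general $f$ follow by truncation. Put $g(\omega)=\int_0^\infty\lambda e^{-\lambda t}f(v_\omega+t,\omega)\,dt$. Write $X=(V,\omega)$, let $X^-$ be the result of shrinking $X$, and let $\mathcal D_V(f;S)$ be the integral in Eq.~(\ref{gap}) restricted to $y\in S$. Define
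\begin{align*}
D_1&=\langle(f-g)^2\rangle,\\
D_2&=\langle[f(X)-f(X^-)]^2\,1_{N\ge1}\rangle,\\
D_3&=\Big\langle\int\nu_V(dx)\sum_{j\ge1}j^{-8}\,\mathcal D_V(f;\mathcal B_j(x))\Big\rangle,\\
D_4&=\langle\mathcal D_V(f)\rangle .
\end{align*}
Move (i) has Dirichlet form $D_1$, move (ii) at least $\min(1,\lambda/zB)D_2$, and move (iv) exactly $\kappa D_4$. In a box $\mathcal B_j$ holding $k$ particles, move (iii) inserts at $y$ with probability density $\frac12\min[1/|\mathcal B_j|,zb_y/(k+1)]$. This is at least $cj^{-3}zb_y$, because the hard core gives $k\le Cj^3$. Hence
\begin{equation}
D(f)\ge c(D_1+D_2+D_3)+\kappa D_4 .
\label{D}
\end{equation}

Adding a region $S$ multiplies a grand partition function by at most $e^{zB|S|}$, as one sees by inserting its particles last. In particular, the ball of radius $R$ around $x$ is empty with probability at least $c$. The density $z\langle b_x\rangle_V$ thus lies between $cz$ and $zB$, and $\bar N\asymp\bar V$.

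No particle is ever rescaled, so fixed cell lists give $b_x$ in $O(1)$ operations. Move (iii) has mean cost $O(\sum_jj^{-5}j^3)=O(1)$. To find the outermost particle, we also keep the particles in bins of width $1/\lambda$ in $v(x)$ and scan inward from the wall. This has bounded mean cost, since $\lambda(V-v_\omega)$ is a unit exponential independent of $\omega$ and the density is at most $zB$. The mean number of operations per unit time is therefore at most $C(1+\kappa\bar N)$.

\section{Bound on the relaxation time}

We use a two-scale decomposition in the spirit of Ref.~\cite{Grunewald}, with $V$ as the slow variable. Set $F(V)=\langle f\rangle_V$ and $G(V)=\langle g\rangle_V$. Jensen's inequality gives $\langle(F-G)^2\rangle\le D_1$. Since $\Var f=\langle\Var_Vf\rangle+\Var F$,
\begin{equation}
\Var f\le D_4/\gamma+2D_1+2K\langle G'^2\rangle .
\label{split}
\end{equation}
Classifying configurations by their outermost particle gives
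\[
\Xi(V)G(V)=g(\emptyset)+z\!\int_0^V\!\!dv\,\Xi(v)\!\int\!\nu_v(dx)\langle b_xg(\omega+x)\rangle_v .
\]
The case $g=1$ yields $(\ln\Xi)'=z\int\nu_V(dx)\langle b_x\rangle_V$, and then
\begin{equation}
G'=z\int\nu_V(dx)\,\langle b_x[g(\omega+x)-G]\rangle_V .
\label{deriv}
\end{equation}
The integrand equals
\[
\langle b_x[g(\omega+x)-f]\rangle_V+\Cov_V(b_x,f)+\langle b_x\rangle_V(F-G).
\]
Here $x$ is on the wall, so $g(\omega+x)$ is the average of $f(V+t,\omega+x)$ over $t$. By the Cauchy--Schwarz inequality and Eq.~(\ref{shell}), the contribution of the first term to $G'$ has mean square at most $zB\lambda D_2$. That of the third has mean square at most $z^2B^2D_1$. Thus
\begin{multline}
\Var f\le D_4/\gamma+2D_1+6K\Big[zB\lambda D_2+z^2B^2D_1\\
+z^2\Big\langle\int\nu_V(dx)\Cov_V(b_x,f)^2\Big\rangle\Big].
\label{master}
\end{multline}
So far we have used only $b_x\le B$ and Eq.~(\ref{gap}).

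It remains to show that the covariance depends mainly on the variation of $f$ near $x$. With $S_j=\mathcal B_j(x)\setminus\mathcal B_{j-1}(x)$ and $\mathcal B_0=\emptyset$, we claim that for some $\alpha>0$
\begin{equation}
|\Cov_V(b_x,f)|\le C\sum_{j\ge1}e^{-\alpha j}\,\mathcal D_V(f;S_j)^{1/2}.
\label{local}
\end{equation}
The argument is the usual combination of a gap with a finite speed of propagation~\cite{Liggett}. Let $\mathcal L$ generate move (iv) with $\kappa=1$ at fixed $V$. Put $h=b_x-\langle b_x\rangle_V$ and $\psi=\int_0^\infty e^{s\mathcal L}h\,ds$. Then $\Cov_V(b_x,f)=z\int\langle b_y\nabla_y\psi\nabla_yf\rangle_Vdy$, so it suffices to prove $\mathcal D_V(\psi;S_j)\le Ce^{-2\alpha j}$.

Split $\psi=\psi_<+\psi_>$ at time $s_0$. The spectral theorem gives $\mathcal D_V(\psi_>)\le B^2e^{-2\gamma s_0}/\gamma$. For $\psi_<$, run the dynamics from $\omega$ and from $\omega+y$ with the same insertion attempts, acceptance variables, and removal times. A new disagreement can appear only at an attempt within distance $R$ of an existing one. If $y\in S_j$, a chain of at least $j-2$ such attempts is needed to affect $h$. The expected number of chains of length $k$ by time $s$ is at most $(us)^k/k!$, where $u=4\pi R^3zB/3$. Therefore
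\[
|\nabla_ye^{s\mathcal L}h|\le B\sum_{k\ge(j-2)_+}\frac{(us)^k}{k!}\le Be^{2-j+eus}.
\]
Choosing $s_0=j/(2eu)$ gives $|\nabla_y\psi_<|\le Cje^{-j/2}$ on $S_j$. Since $|S_j|\le Cj^3$, both parts are exponentially small, and Eq.~(\ref{local}) follows.

By Eq.~(\ref{local}) and the Cauchy--Schwarz inequality, the last average in Eq.~(\ref{master}) is at most $CD_3$. Comparison with Eq.~(\ref{D}) proves Eq.~(\ref{main}). For repulsive potentials, the constants involve $\phi$ only through $\sigma$, $R$, and $\gamma$.

\section{Constant repulsion and cubic box}

We use two standard facts. A log-concave density on the line has $K\le12\Var V$~\cite{Bobkov}. If the ratio of two probability densities lies between $e^{-\zeta}$ and $e^\zeta$, then their variances agree within a factor $e^{2\zeta}$, and so do their Poincar\'e constants~\cite{Holley}.

For constant repulsion, $b_x=e^{-\beta\varepsilon N}$ and $B=1$. The Bochner inequality for $\phi\ge0$~\cite{Boudou,Kondratiev} states that $\langle(\mathcal Lf)^2\rangle_V-\mathcal D_V(f)$ is at least
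\[
z^2\iint(1-e^{-\beta\phi(x-y)})\langle b_xb_y\nabla_xf\nabla_yf\rangle_V\,dx\,dy .
\]
This is nonnegative for constant $\phi$, so Eq.~(\ref{gap}) holds with $\gamma=1$. For $\beta\varepsilon\le1$,
\[
\mathcal D_V(b_x)\le(\beta\varepsilon)^2\langle Ne^{-2\beta\varepsilon(N-1)}\rangle_V\le2\beta\varepsilon ,
\]
and hence $\Cov_V(b_x,f)^2\le2\beta\varepsilon\,\mathcal D_V(f)$. Equation~(\ref{master}) now gives $\tau\le(1+CK\beta\varepsilon)/\kappa+C(1+K)$.

The density $m$ is log-concave, because $(\ln\Xi)'=z\langle e^{-\beta\varepsilon N}\rangle_V$ decreases with $V$. The particle number has the discrete Gaussian weight $(z/\lambda)^Ne^{-\beta\varepsilon N(N-1)/2}$, and given $N$ the volume has a gamma distribution of shape $N+1$ and rate $\lambda$. Thus
\[
K\le12(\bar N+1+\Var N)/\lambda^2=O(1/\beta\varepsilon),
\]
and $\kappa\asymp1/\bar N$ gives $W=O(\bar N)$.

Now take a repulsive hard-core fluid with $z<z_s$, so that Eq.~(\ref{local}) holds in all rectangular boxes. Regard $\rho=z\langle b_x\rangle$, computed in such a box, as a function of the distances $\ell_i$ from $x$ to the walls. For $\ell_i>R$, the calculation leading to Eq.~(\ref{deriv}) gives
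\[
\partial\rho/\partial\ell_i=z^2\int_{\text{wall }i}\Cov(b_y,b_x)\,dy .
\]
By Eq.~(\ref{local}), the integrand decays exponentially in $|x-y|$. Let $E_i$ denote the limit $\ell_i\to\infty$. It follows that $|(1-E_i)\rho|\le Ce^{-c\ell_i}$, uniformly in the other distances, and that these limits commute.

Place $x$ on one wall and expand $\rho=\sum_I\rho_I$ over subsets $I$ of the other five walls, with
\[
\rho_I=\prod_{i\in I}(1-E_i)\prod_{i\notin I}E_i\,\rho .
\]
Each $\rho_I$ depends only on the $\ell_i$ with $i\in I$, and is bounded by $Ce^{-c\max_{i\in I}\ell_i}$ for $I\ne\emptyset$. In a cube of side $L$, the terms containing the opposite face, or two opposite side walls, are $O(e^{-cL})$. What remains is a constant, four edge terms, and four corner terms. Averaging over the face gives
\[
(\ln\Xi)'=\beta p+a/L+a'/L^2+O(e^{-cL}),
\]
and therefore
\begin{equation}
\ln\Xi=\beta pV+\tfrac32aV^{2/3}+3a'V^{1/3}+a''+o(1).
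\label{expansion}
\end{equation}

To show that $a>0$, and again below, we need an estimate for close pairs. Take a ball of radius $3\sigma+R$ in the container and condition on all particles outside it. Its partition function is at most $e^{z|\rm ball|}$, and particles within $3\sigma$ of its center do not interact with the outside. For any set $\mathcal S$ of separations shorter than $2\sigma$, the ball thus contains a pair with separation in $\mathcal S$ with conditional probability at least
\begin{equation}
q=c\int_{\mathcal S}e^{-\beta\phi(r)}\,d\mathbf r .
\label{pair}
\end{equation}
Among $k$ disjoint balls, the number containing such a pair consequently dominates a binomial variable with parameters $k$ and $q$.

Assemble eight independent samples of the cube of side $L$ into a cube of side $2L$. Since $\phi\ge0$, the ratio $\Xi(8V)/\Xi(V)^8$ is at most the probability of no overlap between the samples. Center $cL^2$ disjoint balls on one internal face. The argument for Eq.~(\ref{pair}), with one particle on each side, shows that each ball holds an overlap with conditional probability at least $c$. The ratio is therefore at most $e^{-cL^2}$. By Eq.~(\ref{expansion}) it equals $e^{-6aL^2+O(L)}$, so $a\ge c>0$.

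It follows that $\Upsilon<\infty$ exactly when $\delta>0$. The function $\frac32aV^{2/3}+3a'V^{1/3}$ is concave beyond a fixed volume, and its second derivative is asymptotic to $-\frac13aV^{-4/3}$. Laplace's method then gives the Gaussian law stated in the main text. Also, $m$ is within a factor independent of $\delta$ of a log-concave density, so $K\le C\Var V$. This proves Eq.~(\ref{cube}), with constants uniform on $\mathcal C$.

\section{Slit pore at arbitrary activity}

Let $w=AR$ and $\zeta=zBw$. Two parts of the pore separated by a layer of volume $w$ do not interact. Leaving that layer empty, or filling it last, gives
\[
1\le\frac{\Xi(V_1+w+V_2)}{\Xi(V_1)\Xi(V_2)}\le e^\zeta .
\]
Fekete's lemma applied to $\ln\Xi(V-w)$ shows that $\beta p=\lim V^{-1}\ln\Xi$ exists, that $0<\beta p\le zB$, and that
\begin{equation}
\beta p(V+w)-\zeta\le\ln\Xi(V)\le\beta p(V+w).
\label{fekete}
\end{equation}
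Thus $\Upsilon<\infty$ exactly when $\delta>0$, and $m$ is then within a factor $e^{2\zeta}$ of $\delta e^{-\delta V}$. In particular, $\bar V\asymp\delta^{-1}$ and $\Var V\asymp\delta^{-2}$.

To bound $\tau$ we adapt the use of submultiplicativity in the analysis of polymer algorithms~\cite{Sokal}. Repeated shrinking takes $X=X_N$ through $X_{N-1},\dots,X_0$, where $X_k$ has $k$ particles. Set $d(X)=f(X)-f(X^-)$ if $N\ge1$, and $d(X)=f(X)-g(\emptyset)$ if $N=0$. Then
\[
f(X)-g(\emptyset)=\sum_{k=0}^Nd(X_k),\qquad\langle d^2\rangle\le D_1+D_2 .
\]
Put $z'=z+\delta/(2B)$ and $\Gamma=z'/(z'-z)=2z'B/\delta$. The Cauchy--Schwarz inequality gives
\[
[f(X)-g(\emptyset)]^2\le\Gamma\sum_{k=0}^N(z'/z)^{N-k}d(X_k)^2 .
\]
We average and collect the states that shrink to a given state $(v,\omega)$. By iterating Eq.~(\ref{shell}), we obtain $\Var f\le\Gamma\langle Hd^2\rangle$ with
\[
H=1+z'\!\int\!\nu_v(dx)\,b_x\int_0^\infty\!e^{-\lambda u}\,\Xi_{z'}(u\,|\,\omega+x)\,du .
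\]
The last factor is the partition function, at activity $z'$, of a layer of volume $u$ placed on top of $\omega+x$. Filling its first volume $w$ last bounds it by $e^{z'Bw}\Xi_{z'}((u-w)_+)$. We also have $\partial_z\ln\Xi(V)\le BV$. Together with Eq.~(\ref{fekete}), this gives
\[
\Xi_{z'}(u\,|\,\omega+x)\le e^{z'Bw}e^{(\beta p+\delta/2)u}.
\]
Hence $H\le1+\Gamma e^{z'Bw}$, and moves (i) and (ii) alone have
\[
\tau\le\max(1,zB/\lambda)\,\Gamma(1+\Gamma e^{z'Bw})=O(\delta^{-2}).
\]
This proves Eq.~(\ref{slit}).

\section{Lower bound for rescaling}

For hard spheres with scaled coordinates $\mathbf s$, let $V_*(\mathbf s)$ be the infimum of the volumes at which there is no overlap. Define
\[
Y=V-\min_iV_*(\mathbf s\setminus i),
\]
where $\mathbf s\setminus i$ omits particle $i$, and put $Y=V$ if $N=0$. Then $0\le V-V_*\le Y\le V$.

Let $V$ exceed a large constant and let $t\le V/2$. Compression to $V-t$ multiplies the separations along one axis by a factor $\xi\ge1/2$ with $\xi^{-1}-1\ge t/(3V)$, and increases no separation. The allowed separations that it turns into overlaps therefore include a set of volume at least $ct/V$, all shorter than $2\sigma$. The container holds $cV$ disjoint balls of the kind used in Eq.~(\ref{pair}). If two of them contain such a pair, then $Y\le t$. The binomial bound gives $\Pr(Y>t\,|\,V)\le Ce^{-ct}$. Since $Y\le V$, it follows that $\langle Y^4\rangle_V\le C$ for all $V$.

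The same bound with a fixed set $\mathcal S$ gives $\langle(1+N)^{-2}\rangle_V\le C/V^2$. By the Cauchy--Schwarz inequality, $\langle N^{-1}Y^2\,1_{N\ge1}\rangle_V\le C/V$.

Take the test function $f=(V_*-\bar V)_+$, which volume moves leave unchanged. By reversibility, its Dirichlet form per single-particle attempt equals its mean squared decrease. The value $V_*$ is set by one pair, or by one particle and a wall, and insertions cannot lower it. A decrease of $f$ thus requires $V>\bar V$ and the selection of one of at most two particles, and its size is at most $Y$. Therefore
\[
D(f)\le\langle2N^{-1}Y^2\,1_{N\ge1}1_{V>\bar V}\rangle\le C/\bar V .
\]
On the other hand, $f$ differs from $(V-\bar V)_+$ by $O(1)$ in mean square. The Gaussian and exponential laws found above then give $\Var f\ge c\Var V$ for small $\delta$. The ratio $\Var f/D(f)$ proves Eq.~(\ref{resc}).

\section{Lower bound for arbitrary algorithms}

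We combine the two-point method of statistics~\cite{Tsybakov} with the random integrands used in lower bounds for numerical integration~\cite{Novak}. For a different oracle bound on sampling, see Ref.~\cite{Chatterji}.

Let $\phi_\theta\in\mathcal C$ have $e^{-\beta\phi}=\theta$ on the shoulder $\sigma\le r<R$, with $\frac14\le\theta\le\frac12$. The quantity $\theta\,\partial_\theta\ln\Xi$ is the mean number of pairs in the shoulder. For large $V$ it lies between $cV$ and $CV$, by Eq.~(\ref{pair}) and the hard core. Hence $\beta p(\theta)-\beta p(\theta')\asymp\theta-\theta'$ for $\theta>\theta'$.

Fix $\lambda=\beta p(\frac12)+\delta$ with $\delta$ small. The preceding sections give, uniformly for $\theta$ near $\frac12$,
\[
\bar V(\theta)\asymp(\delta+\tfrac12-\theta)^{-s},\qquad\Var V\asymp(\delta+\tfrac12-\theta)^{-s-1},
\]
with $s=3$ in the cube and $s=1$ in the slit. Choose $\delta=N_0^{-1/s}$. For a large enough constant $k$, we have $\bar V(\frac12-k\delta)\le\frac12\bar V(\frac12)$. By the mean value theorem, $\bar V'(\theta_0)\ge c\delta^{-s-1}$ at some $\theta_0\in(\frac12-k\delta,\frac12)$. With $\theta_1=\theta_0+1/(4\sqrt n)$ and $n$ large,
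\begin{equation}
\Delta\equiv\bar V(\theta_1)-\bar V(\theta_0)\ge c\,\delta^{-s-1}/\sqrt n .
\label{separation}
\end{equation}

One evaluation of $\phi_\theta$ would reveal $\theta$, so we hide it. Divide the shoulder into $M$ shells of equal thickness. On each, independently, set $e^{-\beta\phi}$ to 1 with probability $\theta$ and to 0 otherwise. This random potential belongs to $\mathcal C$; call its partition function $\Xi_M$. For almost every configuration, or pair of configurations, all interparticle distances are distinct, so those in the shoulder fall in different shells when $M$ is large. Dominated convergence of the first two moments gives $\Xi_M(V)\to\Xi_\theta(V)$ in mean square.

To control large volumes, choose $V_1$ with $\ln\Xi_\theta(V_1)<(\lambda-\delta/2)V_1$. The same inequality holds for $\Xi_M$ with probability tending to one. Because $\phi\ge0$, covering $\Omega_V$ by copies of $\Omega_{V_1}$ then gives $e^{-\lambda V}\Xi_M(V)\le C_\delta e^{-\delta V/4}$, with $C_\delta$ independent of $M$. Consequently $\bar V$ and $\Var V$ for the random potential converge in probability to their values for $\phi_\theta$. Take $M$ so large that, under either $\theta_i$ and with probability at least $0.97$, the mean is within $\Delta/4$ of $\bar V(\theta_i)$ and the variance is within a factor 2 of its limit. Call such potentials typical.

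Each evaluation reveals at most one new Bernoulli variable. The relative entropy between the algorithm's records under $\theta_0$ and $\theta_1$ is thus at most
\[
\frac{n(\theta_1-\theta_0)^2}{\theta_1(1-\theta_1)}\le\frac13 .
\]
By Pinsker's inequality their total variation distance is below $0.41$. Every test between the two values therefore errs with probability above $0.29$ under one of them. Apply this to the test that selects the $\bar V(\theta_i)$ nearest to $\hat V$. Some typical potential must then have $|\hat V-\bar V|\ge\Delta/4$ with probability at least $1/4$. It has $\bar N\asymp N_0$ and $\Var V\asymp\delta^{-s-1}$, so Eq.~(\ref{separation}) proves Eq.~(\ref{lower}).

\end{document}
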